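# The optimal number of faces of nearly spherical and of rotationally symmetric monostable polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lángi proved that a homogeneous monostable polyhedron can have an $n$-fold axis of symmetry and be $\varepsilon$-close to the unit ball. We show that the least number of faces of such a polyhedron is, up to absolute constant factors,
$$n^3+\frac{n+\log^2(1/\varepsilon)}{\varepsilon}.$$
The same holds for mono-unstable and for mono-monostatic polyhedra. In dimension $d\ge4$ the logarithm disappears: monostable polytopes approximate the ball at the same rate as arbitrary polytopes.

## 1. Introduction

All polytopes are convex and homogeneous. We write $B$ for the unit ball, $d_H$ for the Hausdorff distance, and $\rho_P$, $h_P$ for the radial and support functions of $P$.

Let $P$ be *centered*, that is, let its centroid be the origin $o$. A point $x\in\partial P$ is an *equilibrium point* if $x\cdot y\le|x|^2$ for all $y\in P$. It is *stable* if it lies in the relative interior of a facet, and *unstable* if the inequality is strict for all $y\ne x$. A boundary point nearest to $o$ is stable, and a farthest one is unstable.

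We call $P$ *monostable* if it has exactly one stable point, *mono-unstable* if it has exactly one unstable point, and *mono-monostatic* if it has only two equilibrium points in all.

### Previous results

Conway asked whether a monostable polyhedron can have an $n$-fold axis with $n>2$, and whether monostable polyhedra can approximate the ball [3]. Dumitrescu and Tóth [5] gave a nearly spherical construction, which according to [6] is inhomogeneous. Lángi [6, Theorem 1] answered both questions: for all $n\ge3$ and $\varepsilon>0$ there is a monostable polyhedron $P$ with an $n$-fold axis and $d_H(P,B)<\varepsilon$.

Domokos, Lángi and Várkonyi [4] strengthened this by making $P$ mono-monostatic, and they determined all possible symmetry groups of mono-monostatic polyhedra. Lángi and Tóth [7] have announced a description of the convex bodies that monostable polyhedra can approximate.

These statements give no bound on the number of faces. The face counts I know of concern the smallest examples, with no condition on shape or symmetry. Reshetov [8] found a monostable polyhedron with 14 faces, and Schettini Gherardini [9] a mono-monostatic one with 56,946 faces. I know of no earlier upper bound in terms of $n$ and $\varepsilon$, and of no lower bound in these terms beyond those valid for all polyhedra.

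### New results

**Theorem 1.** *There are absolute constants $c,C>0$ with the following property. Let $n\ge1$, $0<\varepsilon\le1/2$, and*
$$\Phi(n,\varepsilon)=n^3+\frac{n+\log^2(1/\varepsilon)}{\varepsilon}.$$

*(a) There is a mono-monostatic polyhedron $P\subset\mathbb R^3$ with $n$-fold rotational symmetry, with $d_H(P,B)<\varepsilon$, and with at most $C\,\Phi(n,\varepsilon)$ faces.*

*(b) Every monostable or mono-unstable polyhedron $P\subset\mathbb R^3$ with $n$-fold rotational symmetry has at least $cn^3$ faces. If also $d_H(P,B)\le\varepsilon$, it has at least $c\,\Phi(n,\varepsilon)$ faces.*

This gives sharp quantitative answers to both of Conway's questions, in each of the three classes.

* The least number of faces compatible with an $n$-fold axis has order $n^3$.
* The best approximation of the ball with at most $N$ faces has error of order $(\log N)^2/N$ as $N\to\infty$. For arbitrary polyhedra the order is $1/N$.

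**Theorem 2.** *Let $d\ge4$, and let $\Gamma\subset O(d)$ be a finite group fixing a unit vector. For $0<\varepsilon\le1/2$, the least number of facets of a $\Gamma$-invariant monostable polytope $P\subset\mathbb R^d$ with $d_H(P,B)<\varepsilon$ has order $\varepsilon^{-(d-1)/2}$. The constants depend only on $d$ and $\Gamma$.*

The condition on $\Gamma$ is necessary, since every symmetry fixes the stable point. Our constants are not optimized, and we do not improve the numerical records of [8, 9].

Several ideas have earlier sources. The bound $n^3$ quantifies Conway's observation that no body of revolution is monostable [3]. Inequality (3) below is an instance of the logarithmic divergence of branched transport at the critical exponent; compare [1]. Centering a body by varying a parameter follows [10, 4]. A mesh size proportional to the local slope is used in [9]. The chains in Section 5 are versions of Conway's spiral [3, 5].

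## 2. The lower bound

In this section $c,C$ denote positive absolute constants.

### 2.1. A tree

Let $P$ be centered. Put $Q=P$ in the mono-unstable case, and let $Q$ be the polar body $P^\circ$ in the monostable case.

A face of $P$ in the plane $\{x\cdot u=h\}$, $|u|=1$, corresponds to the vertex $u/h$ of $P^\circ$. It carries a stable point if and only if $hu\cdot u'<h'$ for every other face $(u',h')$. This says that $(u/h)\cdot(u'/h')<|u/h|^2$.

So in both cases every vertex $x$ of $Q$, except for one vertex $x^*$, has a *parent*: a vertex $p(x)\ne x$ with $x\cdot p(x)\ge|x|^2$. Consequently
$$|y|^2\ge|x|^2+|y-x|^2\qquad\text{for all }y\in[x,p(x)].\tag{1}$$
The segments $[x,p(x)]$ are the edges of a tree rooted at $x^*$, and the norm increases strictly along each path to the root.

Let $N$ be the number of vertices of $Q$. By Euler's formula $P$ has at least $N/2$ faces, so it suffices to bound $N$ from below.

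If $n\ge2$, the axis of symmetry contains $o$ and $x^*$. The vertices of a path have distinct norms, so they lie in distinct orbits, and at most two of them lie on the axis. Hence, for every $n\geq 1$,
$$\text{a path with }k\text{ vertices forces }N\ge n(k-2).\tag{2}$$

### 2.2. The term $n^3$

We may assume that $n$ is large. Put $\xi=n^{-2}$, and let $t$ denote the angle measured from $x^*$. The circles $t=\text{const}$ on $S^2$ are the *parallels*.

First, $\rho_P$ varies by a factor of at most $1+C\xi$ on each parallel. To see this, write a point of $P$ as $(y,z)$, where $z$ is the coordinate along the axis. Let $y'$ be any rotation of $y$, and put $b=\cos(\pi/n)$. By symmetry and convexity, $P$ contains $(by',z)$ and $(0,z)$. A centered convex body in $\mathbb R^3$ satisfies Minkowski's inclusion $-P\subset3P$ (see [2]), so $(0,-z/3)\in P$. The convex combination of $(by',z)$ and $(0,-z/3)$ with first weight $1/(4-3b)$ is $\frac{b}{4-3b}(y',z)$. This proves the claim.

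Put $\varphi=\rho_P$ in the mono-unstable case, and $\varphi=1/\rho_P=h_Q$ in the monostable case. In both cases $\rho_Q\le\varphi\le h_Q$.

A local maximum of $\rho_P$ gives an unstable point. At a local minimum of $\rho_P$, every supporting plane is tangent to the sphere about $o$ through that boundary point, so the point is stable. Thus the pole $t=0$ is the only local maximum of $\varphi$.

Every component of a set $\{\varphi>s\}$ contains a local maximum. So such a set, if nonempty, is connected and contains the pole. If it contains $u$, it meets every parallel with $t\le t(u)$. It follows that
$$\varphi(u')\ge(1-C\xi)\varphi(u)\qquad\text{whenever }t(u')\le t(u).$$

Scale $P$ so that $\varphi=1$ at some point of the equator, and put $E=\rho_P^4-1$. The last inequality gives $\pm E\cos t\ge-C\xi$ on $S^2$, with the sign $+$ in the mono-unstable case and $-$ in the monostable case. Since $P$ is centered, $\int_{S^2}E\cos t=0$. Therefore $\int_{S^2}|E\cos t|\le C\xi$.

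Hence there are points $u_0,u_1$ with $t(u_0)\le\pi/6$ and $t(u_1)\ge5\pi/6$ at which $\varphi=1+O(\xi)$. From $u_0$ we get $\rho_Q\le1+C\xi$ on the parallel $t=\pi/6$. From $u_1$ we get a vertex $x_0$ of $Q$ with $x_0\cdot u_1\ge1-C\xi>0$. In particular $|x_0|\ge1-C\xi$ and $t(x_0)>\pi/3$.

Follow the polygonal path from $x_0$ towards the root, up to its first point $y$ with $t(y)=\pi/6$. Then $|y-x_0|\ge1/3$. If this part of the path has $k$ segments, then (1) and the Cauchy–Schwarz inequality give
$$C\xi\ge|y|^2-|x_0|^2\ge\frac1{9k}.$$
So $k\ge cn^2$, and (2) gives $N\ge cn^3$.

### 2.3. The terms involving $\varepsilon$

We may assume that $\varepsilon$ is small, since otherwise $\Phi\le Cn^3$. If $d_H(P,B)\le\varepsilon$, the centroid of $P$ has norm $O(\varepsilon)$. After centering $P$ we therefore have
$$(1-C\varepsilon)B\subset Q\subset(1+C\varepsilon)B.$$
Each $u\in S^2$ lies within $\Delta=C\sqrt\varepsilon$ of a vertex of $Q$, namely one maximizing $x\cdot u$. Assign such a vertex to $u$ measurably, and call its path to the root the *path of $u$*.

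Write $\theta(x)=|p(x)-x|$. By (1), $\sum\theta^2\le C\varepsilon$ along every path. The path of $-x^*/|x^*|$ has length at least $1$, so it has at least $c/\varepsilon$ edges. By (2), $N\ge cn/\varepsilon$.

For the logarithmic term, normalize the area of $S^2$ to $1$. Let $\mu(x)$ be the area of the set of $u$ whose path uses the edge $[x,p(x)]$. Averaging over $u$ gives
$$\sum_x\mu(x)\theta(x)^2\le C\varepsilon.$$

Let $\ell\ge\Delta$. Let $H$ be the union of $x^*$ and the edges with $\mu\ge\ell^2$, and let $A$ be the sum of their lengths. Since $\mu$ is nondecreasing along paths, these edges form a subtree. Walking around it, we cover $H$ by at most $1+2A/\ell$ balls of radius $\ell$. So the points of $S^2$ within $2\ell$ of $H$ have area at most $C(\ell^2+\ell A)$.

The path of any other point runs a distance of at least $\ell$ along edges with $\mu<\ell^2$. Thus
$$1\le C\ell^2+C\ell A+\frac1\ell\sum_{\mu(x)<\ell^2}\mu(x)\theta(x).$$
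For a small absolute constant $c_0$ and all $\Delta\le\ell\le c_0$, this gives
$$\sum_x\theta(x)\min\{1,\mu(x)/\ell^2\}\ge c/\ell .$$
Integrate in $\ell$, using $\int_0^\infty\min\{1,\mu/\ell^2\}\,d\ell=2\sqrt\mu$. We obtain
$$\sum_x\theta(x)\sqrt{\mu(x)}\ge c\log(1/\varepsilon).\tag{3}$$
By Cauchy–Schwarz, $c\log^2(1/\varepsilon)\le N\sum\mu\theta^2\le CN\varepsilon$. The three bounds together prove Theorem 1(b). ∎

## 3. A function on a square

For the upper bound we construct a convex body with radial function $e^F$, and inscribe a polyhedron whose local mesh size is at most a small multiple of $|\nabla F|$. The number of vertices is governed by $\int|\nabla F|^{-2}$. So $F$ must have small amplitude and bounded second derivatives, and its gradient must rarely be small. We achieve this with two interlocking trees, one of valleys and one of ridges.

Let $\chi(\tau)=\cos^2(\pi\tau/2)$ on $[0,1]$, with $\chi=1$ for $\tau\le0$ and $\chi=0$ for $\tau\ge1$. This function is $C^{1,1}$, meaning that its derivative is Lipschitz. Bounds on second derivatives are understood almost everywhere.

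The first lemma controls the gradient when a valley or ridge with profile $v$ is inserted into a function $f$.

**Lemma 3.** *Let $f,v,\tau$ be $C^1$ functions on a surface, and put*
$$\tilde f=\chi(\tau)v+(1-\chi(\tau))f.$$
*Let $r>0$, $0<b\le1$ and $A\ge1$. Suppose that at some point $0\le\tau\le1$ and, for a unit tangent vector $e$ and one choice of sign,*
$$|\nabla\tau|\le A/r,\qquad\partial_e\tau\ge1/(Ar),\qquad|\nabla(f-v)|\le Ar,\qquad\partial_ev=0,$$
$$\pm\partial_ef\ge0,\qquad br^2\le\pm(f-v)\le Ar^2 .$$
*Then at that point*
$$|\nabla\tilde f|\ge c_A\,b\,\min\{|\nabla f|,\ |\nabla v|+r\tau\},$$
*where $c_A>0$ depends only on $A$.*

*Proof.* We may take the sign $+$. Put $\theta=\min\{\tau,1-\tau\}$, so that $\pi\theta\le-\chi'(\tau)\le\pi^2\theta/2$. Then
$$|\nabla\tilde f|\ge\partial_e\tilde f=-\chi'(\tau)(f-v)\,\partial_e\tau+(1-\chi(\tau))\,\partial_ef\ge br\theta/A .$$
If $\tau\le1/2$, differentiating $\tilde f-v=(1-\chi(\tau))(f-v)$ gives $|\nabla\tilde f-\nabla v|\le C_Ar\theta$. Hence $|\nabla v|+r\tau\le C_A'b^{-1}|\nabla\tilde f|$.

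If $\tau\ge1/2$, differentiating $\tilde f-f=-\chi(\tau)(f-v)$ gives $|\nabla\tilde f-\nabla f|\le C_Ar\theta$. Hence $|\nabla f|\le C_A'b^{-1}|\nabla\tilde f|$. ∎

**Lemma 4.** *Let $0<\kappa\le1/8$, let $m\ge0$ be an integer, and put $L=3^m$. There are $C^{1,1}$ functions $g_\beta$ on $[0,L]^2$, depending affinely on $\beta\in[-1/8,1/8]$, with the following properties. Here $C_\kappa$ depends only on $\kappa$.*

1. *$|g_\beta|\le1$, and the first and second derivatives of $g_\beta$ are bounded by $C_\kappa$.*
2. *$g_\beta(x,0)=-1+\frac{x}{8L}$ and $g_\beta(x,L)=\frac78+\frac{x}{8L}$. On these two sides $\partial_yg_\beta=0$.*
3. *$\partial_xg_\beta\ge0$ if $x\le\kappa$ or $x\ge L-\kappa$.*
4. *$|g_\beta-\beta|\le\kappa$ outside a set of area at most $4\kappa L^2$.*
5. *$\int_{[0,L]^2}\big(\min_\beta|\nabla g_\beta|\big)^{-2}\le C_\kappa(m+1)^2L^2$.*

*Proof.* **Subdivision.** For $k=m,m-1,\dots,1$, cut each square of side $3^k$ into three equal rectangles by two vertical segments of *rank* $2k$. Then cut each of these rectangles into three squares by two horizontal segments of rank $2k-1$. The process ends with unit cells. Give rank $2m+1$ to the two horizontal sides of $[0,L]^2$.

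A segment of rank $j$ has length $\ell_j=3^{\lfloor j/2\rfloor}$. There are at most $2L^2/\ell_j^2$ such segments, and distinct lines containing them are at least $\ell_j/3$ apart.

A segment on the line $x=i$ or $y=i$ is a *valley* if $i$ is even, and a *ridge* if $i$ is odd. Its length is odd, so the coordinate running along it is even at one end and odd at the other.

**Profiles.** Put $I_{2m+1}=[7/8,1]$ and
$$I_j=\frac34-\frac1{4j}+\Big[\frac{j-1}{16m},\frac{j}{16m}\Big]\qquad(1\le j\le2m).$$
These intervals lie in $[1/2,1]$ in increasing order. The gap between $I_j$ and $I_{j+1}$ is at least $1/(8j^2)$.

For a segment $E$ of rank $j$, let $v_E$ be the affine function of the coordinate along $E$ that increases from the even end to the odd end, with range $I_j$ for a ridge and $-I_j$ for a valley. Then
$$|\nabla v_E|\ge d_j:=\frac1{16(m+1)\ell_j}.$$

**Construction.** Start with $f_0=\beta+\kappa\operatorname{dist}(x,2\mathbb Z)$. It satisfies $|f_0|\le1/4$, and it is affine on each cell with $|\nabla f_0|=\kappa$.

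The *strip* of $E$ consists of the points of the square that project orthogonally into $E$ and lie within $\kappa$ of $E$. On it put $\tau_E=\operatorname{dist}(\cdot,E)/\kappa$. In order of increasing rank, replace the current function $f$ on the strip of each segment $E$ by
$$\chi(\tau_E)v_E+(1-\chi(\tau_E))f .$$
Call the final function $g_\beta$. At intermediate stages we allow jumps across segments not yet treated.

After $E$ is treated, the function agrees with $v_E$ to first order on both sides of $E$. By induction, after rank $j\le 2m$ it is $C^{1,1}$ on each rectangle that was cut by segments of rank $j$. So $g_\beta$ is $C^{1,1}$ on the whole square.

Almost every point lies in at most one horizontal strip and at most one vertical strip. This gives property 1. Properties 2 and 4 are immediate. Near the vertical sides of the square only horizontal strips occur, and there both $f_0$ and the profiles increase with $x$. This gives property 3.

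**The gradient.** We apply Lemma 3 with $r=1$, with $A$ depending only on $\kappa$, and with $e$ pointing away from the segment being treated. The sign is $+$ for a valley and $-$ for a ridge.

The function $f_0$ is nondecreasing as one leaves a valley, and nonincreasing as one leaves a ridge. So the lemma applies to the first modification at any point, with $b=1/4$.

A second modification occurs only in a $\kappa\times\kappa$ square at a corner of a cell. The two sides of the cell at that corner lie on perpendicular segments $E,E'$ of ranks $i<j$. The segment $E'$ does not enter the interior of the rectangle cut by $E$, so the corner is an end of $E$. It is the even end exactly when $E'$ is a valley.

Hence $v_E$, like $f_0$, has the required monotonicity as one leaves $E'$. Also $\tau_E$ is constant in that direction. So the function obtained after treating $E$ has the required monotonicity too. Its absolute value is at most $\max I_i$. Thus Lemma 3 applies to the second modification, with $b=1/(8i^2)$.

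All the resulting bounds are independent of $\beta$. We now integrate $(\min_\beta|\nabla g_\beta|)^{-2}$.

* Points in no strip contribute at most $C_\kappa L^2$.
* At points lying only in the strip of a segment $E'$ of rank $j$, the integrand is at most $C_\kappa(1+(d_j+\tau_{E'})^{-2})$. They contribute at most $C_\kappa\ell_j/d_j\le C_\kappa(m+1)\ell_j^2$.
* On a corner square as above, the integrand is at most
$$C_\kappa i^4\big(1+(d_i+\tau_E)^{-2}+(d_j+\tau_{E'})^{-2}\big).$$
The square contributes at most $C_\kappa i^4(m+1)\ell_j$. For given $E'$ and $i$ there are $O(\ell_j/\ell_i)$ such squares. Since $\sum_ii^4/\ell_i<\infty$, their total for a given $E'$ is again at most $C_\kappa(m+1)\ell_j^2$.

So each of the $2m+1$ ranks contributes at most $C_\kappa(m+1)L^2$. This proves property 5. ∎

## 4. The upper bound

We may assume $n\ge2$, since the case $n=2$ covers $n=1$.

We use three small absolute constants $\kappa,\alpha,\eta$, chosen in this order. The constant $\kappa\le1/8$ is determined in §4.4. Then $\alpha$ is taken sufficiently small in terms of $\kappa$, and $\eta=\min\{\kappa\alpha,10^{-3}\}$.

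The symbols $c$, $C$ and $O(\cdot)$ do not depend on these choices, and $C_\kappa$ depends only on $\kappa$. The symbols $\lesssim$ and $\gtrsim$ may depend on all three constants, but not on $n$ or $\varepsilon$.

Put $\delta_0=\min\{\sqrt\varepsilon,\kappa/n\}$. Consecutive values of $\operatorname{sech}(k\pi/n)$ differ by a factor of at most $e^{\pi/2}<5$. So we can choose $\delta\in[\delta_0/5,\delta_0]$ with $n\delta=\operatorname{sech}Y$, where $Y$ is a positive multiple of $\pi/n$. Put
$$\sigma=\alpha\delta^2,\qquad\Psi=\delta^{-2}\big(n+\log^2(1/\delta)\big).$$
Then $\Psi\lesssim\Phi(n,\varepsilon)$.

### 4.1. A family of convex bodies

Let $t$ be the distance from the south pole of $S^2$, and let $s=\min\{t,\pi-t\}$. We use the Mercator coordinates: the longitude $x$ and $y=\log\tan(t/2)$. The metric is $\omega^2(dx^2+dy^2)$, where $\omega=\sin t=\operatorname{sech}y$.

The *belt* is the set $|y|\le Y$, or equivalently $s\ge s_0:=\arcsin(n\delta)$. Define the local length scale
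$$r=\frac{\delta\omega}{n\delta+\omega},\qquad\text{so that}\qquad\tfrac12\min\{\delta,\omega/n\}\le r\le\min\{\delta,\omega/n\}.$$

Fix a parameter $\lambda\in[-1,1]$. We first work in the lune $\Lambda=\{0\le x\le\pi/n\}$.

**Step 1: the belt.** The part of the belt in $\Lambda$ consists of the coordinate squares $[0,\pi/n]\times[k\pi/n,(k+1)\pi/n]$, which we call *blocks*. On each block $\omega\ge n\delta$, and $\omega$ varies by a factor less than $5$. So for each block there is an integer $m\ge0$ such that $h=\pi/(3^mn)$ satisfies
$$\delta\le h\omega\le15\delta\quad\text{on the block}.$$
Then $m+1\le C\log(1/\delta)$. Comparing areas gives $\sum_{\text{blocks}}9^m\le2\pi/(n\delta^2)$.

Transfer $g_\beta$ from Lemma 4 to the block by scaling the coordinates by $h$, and reverse the $y$-direction when $k$ is odd. Take $\beta=\lambda/8$ in the northern hemisphere and $\beta=-\lambda/8$ in the southern one.

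By property 2 these pieces form a $C^{1,1}$ function $g$. Extend $g$ beyond $y=\pm Y$ so that it is independent of $y$ there. Outside the belt, $\partial_xg=n/(8\pi)$.

**Step 2: the sides of the lune.** Put
$$w=\kappa r/\omega,\qquad\tau_-=x/w,\qquad\tau_+=(\pi/n-x)/w,\qquad Z_\pm=\pm4+t-\pi/2,$$
$$G=\chi(\tau_-)Z_-+\chi(\tau_+)Z_++\big(1-\chi(\tau_-)-\chi(\tau_+)\big)g .$$
We have $w\le\kappa/n$ everywhere, and $w\le\kappa h$ on each block. So the two *side strips* $\{\tau_\pm\le1\}$ are disjoint away from the poles, and $\partial_xg\ge0$ on them by property 3. Also $|Z_\pm|\le6$ and $1\le\pm(Z_\pm-g)\le7$.

The coordinate derivatives of $g$ and $G$ of order $k\le2$ are at most $C_\kappa(\omega/r)^k$. This follows from property 1, from $\omega/r=n+\omega/\delta$, and from $|\omega_y|,|\omega_{yy}|\le\omega$. The Christoffel symbols of the metric are bounded by $1$. Hence, in the spherical metric,
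$$|G|\le6,\qquad|\nabla g|,|\nabla G|\le C_\kappa/r,\qquad\|\nabla^2G\|\le C_\kappa/r^2.\tag{4}$$

**Step 3: the poles.** Put
$$a(t)=\sigma\,\chi\Big(\frac{s_0-s}{s_0-4\sigma}\Big).$$
Thus $a=\sigma$ on the belt and $a=0$ for $s\le4\sigma$. Outside the belt $r$ is comparable to $s/n$, and $s_0$ is comparable to $n\delta$. It follows that
$$a\le C\alpha r^2,\qquad|a'|\le C\alpha r,\qquad|a''|\le C\alpha,\qquad\text{and}\qquad a\ge c\alpha r^2\ \text{ for }s\ge8\sigma.\tag{5}$$

Define $M(t)$ by $M(\pi/2)=0$ and
$$M'(t)=\begin{cases}\tan t,&t\le\arctan\sigma,\\ \sigma-a+6|a'|,&t\ge\arctan\sigma.\end{cases}$$
The derivative $M'$ is Lipschitz. Also $M=0$ on the belt and $|M|\le7\sigma$ everywhere. Finally, set
$$F=F_\lambda=M+aG .$$

Since $\partial_xF=0$ on the sides of $\Lambda$, we can extend $F$ to $S^2$ by reflections in the meridians $x\in\frac\pi n\mathbb Z$. These reflections generate a group $D_n$ of order $2n$, which contains the rotation through $2\pi/n$. The extended function is continuous, and is locally $C^{1,1}$ away from the north pole.

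The Hessian of a function $f(t)$ has eigenvalues $f''$ and $f'\cot t$. We have $r\le s$, and $\sigma|\cot t|\le1/4$ for $s\ge4\sigma$. So for small $\alpha$, (4) and (5) give
$$|F|\le13\sigma,\qquad|\nabla F|\le\delta,\qquad\text{and}\qquad\|\nabla^2F\|\le\tfrac14+C_\kappa\alpha\le\tfrac12\ \text{ for }s\ge4\sigma.\tag{6}$$

For $s\le4\sigma$ we have $F=M$. There $M'=\min\{\tan t,\sigma\}$ in the south and $M'=\sigma$ in the north. Two facts follow:

* $\|\nabla^2F\|\le4$ on $\Omega:=\{s\ge\sigma/4\}$.
* The function $|\nabla F|$, given the value $\sigma$ at the north pole, is $2$-Lipschitz on $S^2$.

**Convexity.** Let $K_\lambda$ be the star body with radial function $e^{F_\lambda}$. Its gauge is $z\mapsto|z|e^{-F(z/|z|)}$. At a unit vector, the Hessian of the gauge annihilates the radial direction, and on the tangent plane it equals
$$e^{-F}\big(I-\nabla^2F+\nabla F\otimes\nabla F\big).$$
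For $s\ge4\sigma$ this is positive definite by (6). For $s\le4\sigma$ the matrix in parentheses has eigenvalues $1-M''+M'^2\ge0$ and $1-M'\cot t\ge0$.

So the gauge is convex on every segment that misses the closed ray through the north pole. By continuity it is convex everywhere. Thus $K_\lambda$ is convex. It has a flat disc at the south pole and a conical point at the north pole.

### 4.2. The gradient integral

Put $q=\min_\lambda|\nabla F_\lambda|$ and $\gamma=\min\{\delta,\,s/n,\,q\}$. The function $\gamma$ is $2$-Lipschitz and $D_n$-invariant. We claim that
$$\int_\Omega\gamma^{-2}\lesssim\Psi.\tag{7}$$

Since $n\le1/\delta$, we have
$$\int_\Omega(n/s)^2\lesssim n^2\log(1/\delta)\lesssim n/\delta^2.\tag{8}$$
So it remains to estimate $\int_\Omega q^{-2}$.

For $\sigma/4\le s\le4\sigma$ we have $q\ge\sigma/4$. For $4\sigma\le s\le8\sigma$, (4) and (5) give $|\nabla F|\ge\sigma-C_\kappa\alpha\sigma\ge\sigma/2$. These regions contribute $O(1)$.

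On the part of $\Lambda$ where $s\ge8\sigma$, put $f=M+ag$ and $v_\pm=M+aZ_\pm$. Outside the side strips $F=f$. On them,
$$F=\chi(\tau_\pm)v_\pm+(1-\chi(\tau_\pm))f .$$

We check the hypotheses of Lemma 3, with the scale $r$ defined above. Let $e$ point along the parallel, away from the side of the lune. Then $\partial_e\tau_\pm=1/(\kappa r)$, $|\nabla\tau_\pm|\lesssim1/r$ and $\partial_ev_\pm=0$. The difference $f-v_\pm=a(g-Z_\pm)$ has absolute value comparable to $r^2$, and its gradient is $\lesssim r$. The sign conditions hold because $\partial_xg\ge0$ and $Z_-<g<Z_+$.

Moreover,
$$\partial_tv_\pm=(\sigma-a+6|a'|)+a'Z_\pm+a\ge\sigma .$$
Therefore
$$q^{-2}\lesssim\big(\min_\lambda|\nabla f|\big)^{-2}+\sum_\pm\mathbf 1_{\{\tau_\pm\le1\}}(\sigma+r\tau_\pm)^{-2}.$$
We integrate the terms on the right over all $2n$ lunes.

* The area element in a side strip is $\kappa r\,d\tau\,dt$. So the last sum contributes $\lesssim n/\sigma\lesssim n/\delta^2$.
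* On a block, $f=\sigma g$. By property 5 the first term contributes $\lesssim\delta^4\sigma^{-2}(m+1)^29^m$. The sum over all blocks of all lunes is $\lesssim\delta^{-2}\log^2(1/\delta)$.
* Outside the belt, $|\nabla f|\ge an/(8\pi\omega)\gtrsim s/n$, and (8) applies.

This proves (7). It also shows that $\gamma>0$ on $\Omega$, because a zero of the Lipschitz function $\gamma$ would make the integral diverge.

### 4.3. The polyhedra

Choose a maximal set $V_0\subset\Lambda\cap\Omega$ such that the spherical discs with centers $v\in V_0$ and radii $\eta\gamma(v)$ are pairwise disjoint.

On such a disc $\gamma\le2\gamma(v)$. Since $\gamma\le s/n$, at least a fixed fraction of the disc lies in $\Lambda\cap\Omega$. Hence
$$|V_0|\lesssim\int_{\Lambda\cap\Omega}\gamma^{-2}\lesssim\Psi/n.$$

Let $V$ consist of the $D_n$-images of $V_0$, the north pole, and the $4n$ points with $t=\arctan\sigma$ and $x\in\frac{\pi}{2n}\mathbb Z$. This set is $D_n$-invariant and independent of $\lambda$, and $|V|\lesssim\Psi$. By maximality and the Lipschitz bound, every $u\in\Omega$ lies within $3\eta\gamma(u)$ of $V$.

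Define
$$P_\lambda=\operatorname{conv}\{e^{F_\lambda(v)}v:v\in V\}\subset K_\lambda .$$
This polyhedron is $D_n$-invariant, depends continuously on $\lambda$, and has at most $2|V|\lesssim\Psi$ faces.

**Approximation error.** Every $u\in S^2$ lies within $\theta=3\eta\delta+\sigma\le\delta$ of $V$. It follows that $u=\sum c_iv_i$ with $c_i\ge0$, where the $v_i$ are the points of $V$ within $2\theta$ of $u$. Otherwise these points would lie strictly on one side of a great circle through $u$, and the closed disc of radius $\theta$ touching that circle at $u$ from the other side would miss $V$.

We have $\sum c_i\le1/\cos2\theta$, and $F(v_i)\ge F(u)-2\theta\delta$ by (6). So $o$ is an interior point of $P_\lambda$, and
$$0\le F_\lambda-\log\rho_{P_\lambda}\le2\theta\delta+4\theta^2\le6\theta\delta\le24\kappa\sigma.\tag{9}$$
In particular $|\log\rho_{P_\lambda}|\le16\sigma$. For small $\alpha$ this gives $d_H(P_\lambda,B)<\delta^2\le\varepsilon$.

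**Equilibrium points relative to $o$.** If $P_\lambda$ has such a point in direction $u$, then $h_{P_\lambda}(u)=\rho_{P_\lambda}(u)\le e^{F(u)}$. We exclude this for every $u$ other than the poles by finding $v\in V$ with
$$e^{F(v)}\,v\cdot u>e^{F(u)}.\tag{10}$$
Since $-\log\cos z\le z^2$ on $[0,1]$, it suffices to have $\operatorname{dist}(u,v)\le1$ and $F(v)-F(u)>\operatorname{dist}(u,v)^2$.

*Case 1: $0<\pi-t\le\sigma/2$.* Let $v$ be the north pole. Then $F(v)-F(u)=\sigma s>s^2$.

*Case 2: $0<t\le\sigma/2$.* Choose $v\in V$ on the parallel $t=\arctan\sigma$, with longitude within $\pi/8$ of that of $u$. Since $\sigma\cos(\pi/8)>\tan t$,
$$e^{F(v)}v\cdot u\ge e^{M(0)}\big(\cos t+\sigma\cos(\pi/8)\sin t\big)>e^{M(0)}/\cos t=e^{F(u)}.$$

*Case 3: $s\ge\sigma/2$.* Put $p=|\nabla F(u)|\ge\gamma(u)>0$. The Lipschitz bound on $|\nabla F|$ gives $p\le\sigma+2s\le4s$. So the disc of radius $p/8$ about $u$ lies in $\Omega$. On this disc $\|\nabla^2F\|\le4$ and $|\nabla F|\le2p$.

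Let $u'$ be the point at distance $p/10$ from $u$ along the geodesic in the direction of $\nabla F(u)$. Then $\gamma(u')\le6p/5$, so some $v\in V$ lies within $p/250$ of $u'$. This point lies in the disc, and
$$F(v)-F(u)\ge\frac{p^2}{10}-2\Big(\frac p{10}\Big)^2-\frac{2p^2}{250}>\Big(\frac p8\Big)^2\ge\operatorname{dist}(u,v)^2 .$$

This proves (10). Hence, for every $\lambda$, the polyhedron $P_\lambda$ has at most two equilibrium points relative to $o$. Its nearest and farthest boundary points are equilibrium points, so it has exactly two.

### 4.4. Centering

By symmetry, the centroid of $P_\lambda$ lies on the polar axis, which we take as the third coordinate axis. By (6), (9) and $\sigma\le\kappa$,
$$\int_{P_\lambda}z_3\,dz=\frac14\int_{S^2}\rho_{P_\lambda}(u)^4u_3\,du=\int_{S^2}F_\lambda(u)\,u_3\,du+O(\kappa\sigma).$$

The complement of the belt has area $O(\kappa^2)$. The side strips and the exceptional sets of property 4 have total area $O(\kappa)$, because $\omega$ varies by a bounded factor on each block. At all other points,
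$$F_\lambda(u)=\sigma\Big(\frac\lambda8\operatorname{sgn}u_3+O(\kappa)\Big).$$
Using $|F_\lambda|\le13\sigma$ and $\int_{S^2}|u_3|\,du=2\pi$, we obtain
$$\int_{P_\lambda}z_3\,dz=\sigma\Big(\frac{\pi\lambda}{4}+O(\kappa)\Big).$$

The implied constant is absolute. Fix $\kappa$ so small that this integral is negative at $\lambda=-1$ and positive at $\lambda=1$. By continuity, some $P_\lambda$ is centered. By §4.3 it is mono-monostatic and has all the other properties required in Theorem 1(a). ∎

## 5. Higher dimensions

We prove Theorem 2. Here $c$, $C$ and $O(\cdot)$ depend only on $d$ and $\Gamma$.

If $d_H(P,B)<\varepsilon$, then $(1-\varepsilon)B\subset P\subset(1+\varepsilon)B$. So every unit vector $u$ lies within $C\sqrt\varepsilon$ of the normal of a facet containing $\rho_P(u)u$. This forces at least $c\varepsilon^{-(d-1)/2}$ facets.

For the upper bound, let $\eta>0$ be a small constant depending on $d$ and $\Gamma$. Let $\Delta=2^{-J}$ be the largest power of $2$ not exceeding $\min\{\eta,\sqrt\varepsilon\}$, and put $\sigma=\eta^2\Delta^2$.

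**Chains.** A *node* is a pair $(u,z)\in S^{d-1}\times\mathbb R$. It represents the half-space $\{x\cdot u\le e^z\}$, and we call $z$ its *height*. We say that $(u',z')$ *blocks* $(u,z)$ if the point $e^zu$ lies outside the half-space of $(u',z')$. This holds whenever $\operatorname{dist}(u,u')\le1$ and $z-z'>\operatorname{dist}(u,u')^2$.

Take a geodesic arc of length $\ell\ge0$, and let the height fall linearly along it by a total of $D>0$. Divide the arc into $\lfloor\ell^2/D+\ell\rfloor+1$ equal steps. This gives a *chain* of nodes in which each node except the last is blocked by the next.

**The skeleton.** Let $u_0$ be a unit vector fixed by $\Gamma$, and put $W_0=\{u_0\}$. For $1\le k\le J$, choose a $\Gamma$-invariant $2^{-k}$-dense set $W_k\subset S^{d-1}$ with $|W_k|\le C2^{k(d-1)}$. Put
$$z_0=0,\qquad z_k=z_{k-1}+\eta\sigma2^{-(J-k)/2},$$
so that $z_J\le4\eta\sigma$.

Join each $u\in W_k$, at height $z_k$, by a chain to a nearest point of $W_{k-1}$, at height $z_{k-1}$. Include all $\Gamma$-images of these chains. Writing $j=J-k$, the number of nodes is at most
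$$C\Delta^{-(d-1)}\sum_{j\ge0}2^{-j(d-1)}\big(1+\eta^{-3}2^{5j/2}\big)\le C\eta^{-3}\Delta^{-(d-1)}.$$
The series converges because $d\ge4$.

There are at most $C\Delta^{-(d-1)}$ arcs, of total length at most $C\Delta^{-(d-2)}$. So the set $T$ of points within $3\sqrt\sigma=3\eta\Delta$ of these arcs has measure $O(\eta)$.

**The fine layer.** Let $W$ be a $\Gamma$-invariant $\eta\sqrt\sigma$-dense set with at most $C(\eta\sqrt\sigma)^{-(d-1)}$ points. Let $X$ be the subspace of vectors fixed by $\Gamma$, and let $a\in X$ with $|a|\le1$.

From each $w\in W$, starting at height $\sigma(2+a\cdot w)$, run a chain with total fall $\eta\sigma$ to a nearest point $u\in W_J$. Choose the arcs independently of $a$, and include all their $\Gamma$-images. Each such chain has $O(\eta^{-3})$ nodes. If $\eta<1/5$, its last node is blocked by $(u,z_J)$.

Let $P_a$ be the intersection of the half-spaces of all nodes. It is a $\Gamma$-invariant polytope that contains $B$, depends continuously on $a$, and has at most $C_\eta\Delta^{-(d-1)}$ facets. Every node except $(u_0,0)$ is blocked and has positive height. So $u_0$ is the only stable point of $P_a$ relative to $o$.

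**Centering.** The nodes at the points of $W$ give, for every $u\in S^{d-1}$,
$$0\le\log\rho_{P_a}(u)\le\sigma(2+a\cdot u+C\eta).$$

Now let $u\notin T$. A node at distance more than $3\sqrt\sigma$ from $u$ does not cut off the point $e^{3\sigma}u$. Every other node belongs to a fine chain starting within $\Delta+3\sqrt\sigma\le C\eta$ of $u$, so its height is at least $\sigma(2+a\cdot u-C\eta)$. Hence
$$\log\rho_{P_a}(u)=\sigma\big(2+a\cdot u+O(\eta)\big)\qquad(u\notin T).$$

With $c_d=|S^{d-1}|/d$, it follows that
$$\mathbf m(a):=\int_{P_a}x\,dx=\frac1{d+1}\int_{S^{d-1}}\rho_{P_a}(u)^{d+1}u\,du=\sigma\big(c_da+O(\eta)\big).$$
By symmetry, $\mathbf m(a)\in X$. For small $\eta$, the continuous map $a\mapsto a-\mathbf m(a)/(c_d\sigma)$ therefore sends the unit ball of $X$ into itself. By Brouwer's theorem it has a fixed point $a$, and then $\mathbf m(a)=0$.

This polytope $P_a$ is centered and monostable. It satisfies $d_H(P_a,B)\le e^{4\sigma}-1<\varepsilon$, and it has $O(\varepsilon^{-(d-1)/2})$ facets. ∎
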